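\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\ve}{{\varepsilon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Reflectionless measures: a short proof]{A short proof of the non-existence of reflectionless measures for the $s$-Riesz transform when $0<s<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prat and Tolsa proved that, for $0<s<1$, every reflectionless measure for the $s$-Riesz transform in $\R^d$ vanishes. We give an elementary proof, which consists in testing the definition against a cut-off of the function $(x_j-b)/(1+|x|^2)$. It rests on completing a square and on the conditional negative definiteness of $|x-y|^{1-s}$, and it requires no information about the measure at small scales.
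\end{abstract}

\maketitle

\section{Introduction and Background}

Let $0<s<d$ and $K^s(x)=x/|x|^{1+s}$ for $x\in\R^d\setminus\{0\}$. To a positive Radon measure $\mu$ on $\R^d$ one associates the truncated $s$-Riesz transforms
$$R^s_{\mu,\ve}f(x)=\int_{|y-x|>\ve}K^s(y-x)f(y)\,d\mu(y),\qquad \ve>0.$$
The measure is called \emph{reflectionless} if it has no atoms, these operators are bounded in $L^2(\mu)$ uniformly in $\ve$, and
\begin{equation}\label{refl}
\langle R^s\mu,f\rangle_\mu=0
\end{equation}
whenever $f$ is Lipschitz, has compact support and satisfies $\int f\,d\mu=0$. Here $R^s\mu$ is the weak limit of $R^s_{\mu,\ve}1$ as $\ve\to0$, taken modulo constants. The pairing is written out in Section~2.

Jaye and Nazarov \cite{JN1,JN2} developed this notion as a tool for studying measures with bounded Riesz transform. A motivating question is whether, for non-integer $s$, the transform can be bounded in $L^2(\HH^s|_E)$ when $0<\HH^s(E)<\infty$. The answer is negative for $0<s<1$ by Prat \cite{P}, and for $d-1<s<d$ by Eiderman, Nazarov and Volberg \cite{ENV}. For $d-1<s<d$, Jaye and Nazarov showed that all reflectionless measures vanish. The corresponding result for $0<s<1$ is due to Prat and Tolsa \cite{PT}, and Eiderman and Nazarov \cite{EN} later deduced from it a maximum principle for the Riesz transform. Our purpose is to give a short proof of it.

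\begin{theorem}[Prat and Tolsa]\label{main}
Let $d\geq1$ and $0<s<1$. If $\mu$ is a reflectionless measure for the $s$-Riesz transform in $\R^d$, then $\mu=0$.
\end{theorem}

The only earlier proof we know is the one in \cite{PT}. It invokes Prat's theorem to see that $\mu$ has zero $s$-density almost everywhere, and then a theorem of Mattila and Verdera to obtain principal values. These yield a pointwise symmetrization identity. A variational argument on balls with thin boundary turns the identity into an upper bound for a curvature-type potential, and this bound is contradicted by comparing densities over many scales.

None of these steps is needed here. We add to the symmetrized integrand of \eqref{refl} the term $|x-y|^{1-s}f(x)f(y)$, whose integral is non-positive when $f$ has mean zero. For $f(x)=(x_j-b)/(1+|x|^2)$ the result is a sum of squares, whatever the value of $b$, so $b$ is free to be chosen to make the mean vanish. It only remains to cut $f$ off at a large radius $r$, at a cost $O(r^{s-1})$. The one fact we quote is the standard growth bound \eqref{growth}, which is also the starting point of \cite{PT}.

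Several ingredients have earlier sources. The symmetrization method is Melnikov's \cite{M}. For $b=0$, the positivity in Lemma~\ref{square} is that of the three-point symmetrization of the kernel $z_j/|z|^2$ at the points $0$, $(x,1)$, $(y,1)$ of $\R^{d+1}$; see \cite[Proposition 3.3]{CP}. Lemma~\ref{negative} is classical and goes back to Schoenberg \cite{S}. Cut-off coordinate functions serve as test functions, under finite energy hypotheses, in \cite[Section 10]{JN2} and in \cite{CLL}. What we add is the free parameter $b$, and the use of Schoenberg's inequality to pass from homogeneity $-1$ to homogeneity $-s$.

Theorem~\ref{main} is proved in Sections 2--4. Section~5 is a supplement, in which the same method is applied to the other kernels considered in \cite{PT}.

\section{Preliminary results}

From now on $0<s<1$. Balls are closed, $B_r=B(0,r)$, and double integrals are taken with respect to $d\mu(x)\,d\mu(y)$. Constants implicit in $\lesssim$ depend only on the kernel. Fix $j\in\{1,\dots,d\}$ and let
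$$k(x)=\frac{x_j}{|x|^{1+s}},\qquad k(0)=0.$$
This function is odd, and for $y\neq0$
\begin{equation}\label{kernel}
|k(y)|\leq\frac1{|y|^s},\qquad |k(y-x)-k(y)|\lesssim\frac{|x|}{|y|^{1+s}}\quad\text{if }|x|\leq\frac{|y|}2.
\end{equation}

If $\mu$ has no atoms and the operators $R^s_{\mu,\ve}$ are uniformly bounded in $L^2(\mu)$, then there is a constant $c_0$ with
\begin{equation}\label{growth}
\mu(B(x,r))\leq c_0\,r^s\qquad\text{for all }x\in\R^d,\ r>0.
\end{equation}
See \cite[Part III, Proposition 1.4]{D}; a proof is also recalled in Lemma~\ref{lemgrowth}. Summing over dyadic annuli, we get
\begin{equation}\label{tails}
\int\frac{d\mu(x)}{1+|x|}<\infty,\qquad \int_{|y|>r}\frac{d\mu(y)}{|y|^{1+s}}\lesssim\frac{c_0}r.
\end{equation}

Let us write out \eqref{refl}. For $x\in B_{\rho/2}$ and $\ve<\rho/2$, the $j$-th component of $R^s_{\mu,\ve}1(x)$ is, modulo a constant,
$$\int_{B_\rho\setminus B(x,\ve)}k(y-x)\,d\mu(y)+\int_{|y|>\rho}\bigl(k(y-x)-k(y)\bigr)\,d\mu(y).$$
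Fix $f$ as in \eqref{refl}, take $\rho$ large, and integrate against $f\,d\mu$. By \eqref{kernel} and \eqref{tails}, the second term contributes $O(1/\rho)$. Since $k$ is odd, the first contributes $-\frac12$ times the integral of $k(x-y)(f(x)-f(y))$ over the pairs $x,y\in B_\rho$ with $|x-y|>\ve$. This integrand is bounded on $B_\rho\times B_\rho$, so we may let $\ve\to0$. Thus a reflectionless measure satisfies
\begin{equation}\label{weak}
\begin{gathered}
\lim_{\rho\to\infty}\iint_{B_\rho\times B_\rho}k(x-y)\bigl(f(x)-f(y)\bigr)=0\\
\text{for every compactly supported Lipschitz $f$ with $\textstyle\int f\,d\mu=0$.}
\end{gathered}
\end{equation}

For a real function $f$ on $\R^d$, set
$$Q_f(x,y)=k(x-y)\bigl(f(x)-f(y)\bigr)+|x-y|^{1-s}f(x)f(y).$$
The integral of the first summand is controlled by \eqref{weak}. That of the second has a sign.

\begin{lemma}\label{negative}
If $f$ is real, continuous and compactly supported, and $\int f\,d\mu=0$, then
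$$\iint|x-y|^{1-s}f(x)f(y)\leq0.$$
\end{lemma}

\begin{proof}
By rotation and scaling, $|z|^{1-s}=c\int_{\R^d}(1-\cos(z\cdot\xi))\,|\xi|^{s-1-d}\,d\xi$ for some $c>0$. Hence, by Fubini's theorem and $\int f\,d\mu=0$, the double integral equals
\[
-c\int_{\R^d}\Bigl|\int e^{ix\cdot\xi}f(x)\,d\mu(x)\Bigr|^2|\xi|^{s-1-d}\,d\xi.\qedhere
\]
\end{proof}

\begin{lemma}\label{square}
Let $b\in\R$ and $\psi_b(x)=\dfrac{x_j-b}{1+|x|^2}$. Then, for $x\neq y$,
$$Q_{\psi_b}(x,y)\geq\frac{(x_j-y_j)^2}{|x-y|^{1+s}(1+|x|^2)(1+|y|^2)}.$$
\end{lemma}

\begin{proof}
Put $\alpha=x_j-b$ and $\beta=y_j-b$. The product of $Q_{\psi_b}(x,y)$ and the denominator on the right is
\[
(\alpha-\beta)\bigl(\alpha(1+|y|^2)-\beta(1+|x|^2)\bigr)+\alpha\beta|x-y|^2=(\alpha-\beta)^2+|\alpha y-\beta x|^2.\qedhere
\]
\end{proof}

\section{The main Lemma}

For $r>0$ let $\eta_r(x)=\min\{1,(2-|x|/r)_+\}$. This function equals $1$ on $B_r$, vanishes for $|x|\geq 2r$, and has Lipschitz constant $1/r$. The next lemma bounds the error made by cutting off a test function with it.

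\begin{mlemma}\label{mainlemma}
Let $\mu$ be a Radon measure satisfying \eqref{weak}, and let $\psi\in C^1(\R^d)$ be a real function with $|x||\psi(x)|+|x|^2|\nabla\psi(x)|\leq M$ for all $x$. If $\int\eta_r\psi\,d\mu=0$, then
$$\iint\eta_r(x)\eta_r(y)\,Q_\psi(x,y)\lesssim M\,\mu(B_{2r})\int_{|y|>r}\frac{d\mu(y)}{|y|^{1+s}}.$$
\end{mlemma}

\begin{proof}
Write $f=\eta_r\psi$, $g=1-\eta_r$ and $h=gk$. Then
\begin{equation}\label{split}
\eta_r(x)\eta_r(y)\,Q_\psi(x,y)=Q_f(x,y)+f(x)h(y)+f(y)h(x)-E(x,y),
\end{equation}
where
$$E(x,y)=k(x-y)\bigl(f(x)g(y)-f(y)g(x)\bigr)+f(x)h(y)+f(y)h(x).$$
All terms of \eqref{split} are locally bounded. Integrate over $B_\rho\times B_\rho$, with $\rho>2r$, and let $\rho\to\infty$. The integral of $Q_f$ has a non-positive limit, by \eqref{weak} and Lemma~\ref{negative}. The next two terms integrate to zero, because $f$ does. So it is enough to bound $\iint|E|$.

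Since $E$ is symmetric, we may assume that $|x|\leq|y|$. Then $E(x,y)=0$ unless $|x|<2r$ and $|y|>r$, and the lemma will follow once we show that for such pairs
\begin{equation}\label{error}
|E(x,y)|\lesssim M\,|y|^{-1-s}.
\end{equation}

If $|x|\leq|y|/2$, then either $|x|\leq r$ or $|y|>2r$, and in both cases $f(y)g(x)=0$. Hence
$$E(x,y)=\bigl(k(y)-k(y-x)\bigr)f(x)g(y),$$
and \eqref{error} follows from \eqref{kernel} and $|x||f(x)|\leq M$.

If $|x|>|y|/2$, then $|x|$ and $|y|$ both lie between $r/2$ and $4r$. We have $|\psi(x)-\psi(y)|\lesssim M|x-y|/r^2$, by the bound on $\nabla\psi$ when $|x-y|\leq r/4$ and by the bound on $\psi$ otherwise. The same estimate therefore holds for
$$f(x)g(y)-f(y)g(x)=\bigl(\psi(x)-\psi(y)\bigr)\eta_r(x)g(y)+\psi(y)\bigl(\eta_r(x)-\eta_r(y)\bigr).$$
Also $|f|\lesssim M/r$ and $|h|\lesssim r^{-s}$ at both points. Thus
$$|E(x,y)|\lesssim M|x-y|^{1-s}r^{-2}+Mr^{-1-s}\lesssim Mr^{-1-s},$$
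which gives \eqref{error} again.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\mu\neq0$ is reflectionless. For large $r$ define
$$b_r=\int\frac{x_j\,\eta_r(x)}{1+|x|^2}\,d\mu(x)\bigg/\int\frac{\eta_r(x)}{1+|x|^2}\,d\mu(x),$$
so that $\int\eta_r\psi_{b_r}\,d\mu=0$. By \eqref{tails} and dominated convergence, $b_r$ has a finite limit as $r\to\infty$. The Main Lemma applies to $\psi_{b_r}$ with $M\lesssim1+|b_r|$. Together with Lemma~\ref{square}, \eqref{growth} and \eqref{tails}, it gives
$$\iint_{\substack{x,y\in B_r\\ x\neq y}}\frac{(x_j-y_j)^2}{|x-y|^{1+s}(1+|x|^2)(1+|y|^2)}\lesssim(1+|b_r|)\,c_0^2\,r^{s-1}.$$
Letting $r\to\infty$, we find that $x_j=y_j$ for $\mu\times\mu$-almost every $(x,y)$. As $j$ was arbitrary, $\mu\times\mu$ is concentrated on the diagonal. This is impossible for a non-zero measure without atoms.
\end{proof}

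\begin{remark}
The $L^2(\mu)$ boundedness entered only through the growth of $\mu$ at infinity, and the components of the kernel were treated separately. So the argument proves more. Let $\mu$ be any Radon measure with $\mu(B_r)=O(r^\gamma)$ as $r\to\infty$, where $\gamma<(1+s)/2$, and suppose that \eqref{weak} holds for one index $j$. Then $\mu$ is supported on a hyperplane $\{x_j=\text{const}\}$. Indeed, $b_r$ still converges because $\gamma<1$, and the bound in the Main Lemma is $O(r^{2\gamma-1-s})$.
\end{remark}

\section{Extension to other Calder\'on-Zygmund kernels}

Let $n$ be an odd positive integer and $K^{s,n}(x)=(x_j^n/|x|^{n+s})_{j=1}^d$, so that $K^{s,1}=K^s$. Define the truncated operators $T_{\mu,\ve}$ and the reflectionless measures for this kernel as in Section~1. The following result is stated in \cite[Section 5]{PT}.

\begin{theorem}[Prat and Tolsa]\label{other}
If $0<s<1$ and $\mu$ is reflectionless for $K^{s,n}$, then $\mu=0$.
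\end{theorem}

We first check the growth condition, by a form of the usual concentration argument (compare \cite{D}).

\begin{lemma}\label{lemgrowth}
If $\mu$ has no atoms and $\|T_{\mu,\ve}\|_{L^2(\mu)\to L^2(\mu)}\leq N$ for all $\ve>0$, then \eqref{growth} holds.
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $r$ and density $\theta=\mu(B)/r^s>0$. Let $z\in B$ be the center of mass of $\mu|_B$, and put
$$D=\iint_{B\times B}|x-y|^2=2\mu(B)\int_B|x-z|^2\,d\mu(x).$$
Pair $T_{\mu,\ve}\chi_B$ with $(x-z)\chi_B$, symmetrize, and let $\ve\to0$. Since $K^{s,n}(v)\cdot v\gtrsim|v|^{1-s}$, we obtain
$$r^{-1-s}D\lesssim\iint_{B\times B}K^{s,n}(x-y)\cdot(x-y)\lesssim N D^{1/2}.$$
Thus $D\lesssim N^2r^{2+2s}$, and Chebyshev's inequality gives
$$\mu(B(z,r/2))\geq(1-CN^2\theta^{-2})\,\mu(B).$$
If $\theta$ were large enough, iteration would produce balls of radii $2^{-i}r$, with convergent centers and with densities at least $2^{is/2}\theta$. Their masses would be at least $\mu(B)\prod_{i\geq0}(1-CN^2\theta^{-2}2^{-is})>0$, so the limit of the centers would be an atom.
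\end{proof}

Now let $k(x)=x_j^n/|x|^{n+s}$, and define $Q_f$ with this kernel. The proofs of \eqref{weak} and of the Main Lemma remain valid, since $k$ is odd and satisfies \eqref{kernel}. Lemma~\ref{square} is replaced by the following statement, whose case $b=0$ is contained in \cite[Proposition 3.3]{CP}.

\begin{lemma}\label{squaren}
Let $b\in\R$ and $\psi_b(x)=(x_j-b)^n(1+|x|^2)^{-(n+1)/2}$. Then $Q_{\psi_b}(x,y)\geq0$, with strict inequality if $x_j\neq y_j$.
\end{lemma}

\begin{proof}
We may assume that $x\neq y$. The triangle in $\R^{d+1}$ with vertices $0$, $(x,1)$, $(y,1)$ is non-degenerate, and its sides have lengths
$$a_1=(1+|x|^2)^{1/2},\qquad a_2=(1+|y|^2)^{1/2},\qquad a_3=|x-y|.$$
Set $u_1=(x_j-b)/a_1$, $u_2=(b-y_j)/a_2$ and $u_3=(y_j-x_j)/a_3$. Then $a_1u_1+a_2u_2+a_3u_3=0$ and
$$a_1a_2a_3^s\,Q_{\psi_b}(x,y)=-\bigl(a_1u_2^nu_3^n+a_2u_1^nu_3^n+a_3u_1^nu_2^n\bigr)=:S.$$
We claim that $S>0$ unless all the $u_i$ vanish. If exactly one vanishes, the other two have opposite signs and the claim is clear. If none vanishes, then after permuting the indices and changing all signs if necessary, we have $u_1,u_2>0>u_3$. Let $m=(a_1u_1+a_2u_2)/(a_1+a_2)$. Since $a_3<a_1+a_2$, we have $|u_3|>m$, and the convexity of $t\mapsto t^{-n}$ on $(0,\infty)$ yields
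\[
\frac{S}{u_1^nu_2^n}\geq m^n\bigl(a_1u_1^{-n}+a_2u_2^{-n}\bigr)-a_3\geq a_1+a_2-a_3>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{other}]
Suppose that $\mu\neq0$. For large $r$, the function $b\mapsto\int\eta_r\psi_b\,d\mu$ is a polynomial of odd degree $n$, so it has a real root $b_r$. By \eqref{tails} its coefficients converge as $r\to\infty$, the leading one to a non-zero limit. Hence $b_r$ stays bounded, and tends to some $b$ along a sequence $r\to\infty$. The Main Lemma applies to $\psi_{b_r}$ with $M\lesssim(1+|b_r|)^n$, so Fatou's lemma gives $\iint Q_{\psi_b}=0$. By Lemma~\ref{squaren}, $x_j=y_j$ for $\mu\times\mu$-almost every $(x,y)$. This holds for each $j$, which contradicts the absence of atoms.
\end{proof}

\end{document}
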